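\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Phase Coexistence and Gap Closing in the Lattice Schwinger Model\\ and Its Quantum Link Truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the (1+1)-d lattice Schwinger model has no first-order transition in the fermion mass: at most two vacua coexist, and the chiral condensate is continuous. This holds at every coupling for spin-$\frac12$ and spin-$1$ quantum links, for every sharp cutoff on the electric field, and for the untruncated Kogut--Susskind theory at $\theta=0,\pi$. We also prove that a transition breaking charge conjugation exists, and we bound its position explicitly. For finite-dimensional links, the spectral gap tends to zero as the transition is approached.
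\end{abstract}

\maketitle

The Schwinger model is a standard benchmark for classical and quantum simulations of Hamiltonian lattice gauge theory \cite{KS}. Coleman predicted that, in a background of half a unit of electric flux, charge conjugation $C$ breaks spontaneously above a critical fermion mass \cite{Coleman}. The order of this transition matters to both kinds of simulation, since it decides whether the gap closes gradually or two distinct vacua cross.

The evidence so far is numerical. Rico, Pichler, Dalmonte, Zoller and Montangero \cite{Rico} solved Gauss' law with a tensor network and found Ising scaling for quantum links of spin $\frac12$ and spin $1$. Larger links \cite{Zache} and the untruncated theory \cite{Byrnes,ATX,Fujii} have also been studied with matrix product states, and the continuum critical mass is now known to five digits \cite{ATX,Okuda}. Symmetry alone does not fix the order of the transition. The spin-$\frac12$ chain is a Rydberg blockade chain \cite{Surace}, whose transition becomes first order when a second-neighbor attraction is added \cite{FSS}. A first-order line also appears when the electric energy is a double well \cite{AZ}. We know of no earlier proof excluding this behavior for spin-$1$ links or for the Kogut--Susskind Hamiltonian.

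The closest rigorous results state that the planar Ising and hard-square models have at most two extremal Gibbs states \cite{GH}. Their proofs use two-valued variables, for which a circuit of the larger value screens its interior. That mechanism is lost when a link has three or more states. We replace it by two observations:

\emph{(i)} Because the electric energy is convex, any two vacua can be sampled jointly so that the field of one never exceeds the field of the other by more than one unit.

\emph{(ii)} A third vacuum between them would then produce two disjoint percolating regions of Euclidean space-time, which planarity forbids.

We first state the result, and then treat in turn the number of phases, the location of the transition and the gap. We use disagreement percolation \cite{vdB}, Sheffield's cluster swapping for height functions \cite{Sheffield}, the arguments of Burton--Keane \cite{BK} and Zhang \cite{Grimmett}, and Dobrushin's shift of contours \cite{Dobrushin}. Our passage from decay of correlations to insensitivity to the boundary follows an idea of Alexander \cite{Alexander}. The lemmas are proved in the Appendix.

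\paragraph{The model.-}
On a ring of even length $L$, let $x$ also label the link $(x,x+1)$, and consider
\begin{equation}
H=\kappa\sum_x\big(E_x-(-1)^xb\big)^2+\mu\sum_x(-1)^x\psi_x^\dagger\psi_x-\epsilon\sum_x\big(\psi_x^\dagger U_x\psi_{x+1}+\text{h.c.}\big).
\end{equation}
Here $\kappa=g^2/2>0$, $\epsilon>0$, and $b$ is the staggered background field of Ref.~\cite{Rico}. Physical states obey $E_x-E_{x-1}=\psi_x^\dagger\psi_x-\frac12[1-(-1)^x]$.

The field takes the values $-S,\dots,S$ with $S\in\{\frac12,1,\frac32,\dots\}$, and $U_x$ raises it with unit matrix elements. For $S=\frac12$ and $S=1$ these are exactly the two models of Ref.~\cite{Rico}, with $U=S^+$ and $U=S^+/\sqrt2$. Larger $S$ gives the truncated Schwinger model \cite{TSM}. We also allow $S=\infty$, with $E_x\in\Z$ or $E_x\in\Z+\frac12$. This is the Kogut--Susskind theory at $\theta=0$ or $\theta=\pi$.

Add a source $-\lambda\sum_xE_x$, and let $e(\mu,\lambda)$ be the ground-state energy per site as $L\to\infty$. The spontaneous flux is $\cE(\mu)=-\partial_\lambda e(\mu,0^+)\ge0$. Let $\Delta(\mu)$ be the $\limsup$, as $L\to\infty$, of the difference between the two lowest physical eigenvalues of $H$. Finally, put $m=\mu-\kappa b$ and
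\begin{equation}
\delta=\begin{cases}m&\text{for half-integer fields},\\ -m-\kappa/2&\text{for integer fields}.\end{cases}
\end{equation}
Thus $\delta=\mu$ for $S=\frac12$, $b=0$, and $\delta=-\mu$ for $S=1$, $b=\frac12$.

\medskip\noindent\textbf{Theorem.} \emph{Fix $\kappa,\epsilon>0$, $b\in\R$ and $S\le\infty$.}

(a) \emph{At each $\mu$, every thermodynamic limit state is a mixture of at most two phases. The energy $e(\mu,0)$ is continuously differentiable on $\R$.}

(b) \emph{$\cE>0$ for $\delta\ge5\epsilon/4$. If two masses satisfy $-\kappa<\delta+\delta'<0$, then $\cE$ vanishes at one of them at least. In particular, $\cE=0$ for $-\kappa/2<\delta<0$ and for $\delta<-5\epsilon/4$.}

(c) \emph{If $\cE(\mu_0)>0$, then $\lim_{\mu\to\mu_0}\Delta(\mu)=\Delta(\mu_0)=0$. For $S<\infty$, this holds at every point of the closure of $\{\cE>0\}$, and hence at every boundary between the symmetric and broken regions.}
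\medskip

Limit states and phases are defined next. By (b), a transition lies in $0\le\delta\le5\epsilon/4$ for every $g$ and $S$.

\paragraph{Vacua as random surfaces.-}
Gauss' law determines the fermion occupations from the field. A field is \emph{admissible} when
\begin{equation}\label{adm}
(-1)^x(E_x-E_{x-1})\in\{0,1\}\quad\text{for all }x.
\end{equation}
After a Jordan--Wigner transformation, the hopping changes one $E_x$ by $\pm1$ with matrix element $-\epsilon$. A possible sign on the closing link is removed by the unitary $e^{i\pi E}$ on that link. Up to a constant, the diagonal part is $\sum_xV_x(E_x)$, where
\begin{equation}
V_x(E)=\kappa E^2+\big(2m(-1)^x-\lambda\big)E .
\end{equation}
Expanding $\mathrm{Tr}\,e^{-\beta H}$ in the hopping gives a probability measure on admissible trajectories $E_x(t)$ on the $L\times\beta$ torus. Trajectories are right-continuous and have unit jumps at distinct times. One with $N$ jumps has weight
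\begin{equation}\label{weight}
\epsilon^N\exp\Big(-\sum_x\int V_x(E_x(t))\,dt\Big)
\end{equation}
relative to Lebesgue measure on the jump times. Charge conjugation acts as $(CE)_x=-E_{x-1}$ and reverses $\lambda$. We also use the shifted field $h_x=E_x-(-1)^x/4$, which underlies the mass shift of Ref.~\cite{DKPZ}. It satisfies $|h_x-h_{x-1}|=\frac12$ and $(Ch)_x=-h_{x-1}$.

A \emph{cell} is a set $\{x\}\times[j,j+1)$ with $j\in\Z$, and $\Lambda_n=\{|x|\le n\}\times[-n,n)$. Let $Q_\Lambda^\xi$ be the law given by (\ref{weight}) in a box $\Lambda$, with the trajectory $\xi$ fixed outside. It depends on $\xi$ only through the cells adjacent to $\Lambda$, which form its \emph{frame}. A Gibbs state is a measure on trajectories over $\Z\times\R$ with these conditional laws. It is a unique mixture of extremal, equivalently tail-trivial, Gibbs states \cite{Georgii}. We call a Gibbs state \emph{invariant} if two conditions hold. First, it is preserved by even spatial translations, time translations, $x\to-x$ and $t\to-t$. Second, $E_x(t)^2$ and the number of jumps per cell have finite means.

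Fix tori with $L_n,\beta_n\to\infty$, where $\beta_n$ is an integer. A \emph{limit state} at $(\mu,\lambda)$ is a limit, on all local events, of torus measures with couplings $(\mu_n,\lambda_n)\to(\mu,\lambda)$. Each argument below uses countably many coupling sequences, and we take their limits along one common subsequence of tori. For $\lambda\in\kappa\mathbb{Q}$, we write $\nu_\lambda$ for the limit with constant couplings $(\mu,\lambda)$.

\medskip\noindent\textbf{Lemma 1.} \emph{The free energy density converges to the concave function $e$ as $L,\beta\to\infty$. Limit states exist along subsequences and are invariant Gibbs states. Each one-sided derivative of $e$ in $\mu$, respectively $\lambda$, is the mean of $E_0-E_1-\frac12$, respectively $-\frac12(E_0+E_1)$, in some limit state.}
\medskip

We write $\rho\preceq\rho'$ for stochastic domination. By Strassen's theorem, this means that samples can be coupled with $E\le E'$ everywhere. A measure is \emph{positively associated} if increasing events are nonnegatively correlated.

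\medskip\noindent\textbf{Lemma 2.} \emph{(i) Torus measures, the laws $Q^\xi_\Lambda$ and extremal Gibbs states are positively associated. The law $Q^\xi_\Lambda$ increases with the values of $\xi$ on the frame.}

\emph{(ii) Consider two torus measures with the same $\epsilon$ and potentials $V,V'$. Let the range of link $x$ in the second be shifted up by $0$ or $1$. If each $V_x-V'_x$ is nondecreasing, the second measure dominates the first.}
\medskip

Paths in a subset of $\Z\times\R$ move along time intervals, or step between neighboring links at equal times. Clusters are the resulting connected components. Let $E,E'$ be independent trajectories. Their difference changes by at most one at each step or jump, so it has constant sign on each cluster of $\{E\ne E'\}$.

\medskip\noindent\textbf{Lemma 3.} \emph{Exchanging $E$ and $E'$ on a cluster of $\{E\neq E'\}$ preserves admissibility, and preserves the joint weight if $V=V'$. Let $\rho,\rho'$ be Gibbs states for $V,V'$, with the same range and with $V_x-V'_x$ nondecreasing. If $\{E>E'\}$ almost surely has no unbounded cluster under $\rho\otimes\rho'$, then $\rho\preceq\rho'$.}
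\medskip

Call a random set \emph{regular} if its law is positively associated and invariant under both reflections, and it almost surely has exactly one unbounded cluster. All our sets are locally finite unions of intervals.

\medskip\noindent\textbf{Lemma 4.} \emph{(i) For independent samples of invariant Gibbs states, $\{E>E'\}$ almost surely has at most one unbounded cluster. The same holds for $\{h>0\}$ and $\{h<0\}$.}

\emph{(ii) Two regular sets cannot be almost surely disjoint, whatever their joint law.}
\medskip

A \emph{phase} at $\mu$ is an extremal invariant Gibbs state $\rho$ at $\lambda=0$ such that
\begin{equation}\label{sandwich}
\nu_{-\lambda}\preceq\rho\preceq\nu_\lambda\quad\text{for all positive }\lambda\in\kappa\mathbb{Q}.
\end{equation}
The map $C$ permutes the phases and reverses their order.

\medskip\noindent\textbf{Lemma 5.} \emph{Every limit state at $(\mu,0)$ is a mixture of phases.}
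\medskip

The set $\{X>X'\}$ increases with $(X,-X')$, and the existence of an unbounded cluster is a tail event. Lemmas 2--4 therefore give, for independent samples $X,X'$ of phases $\rho,\rho'$ at the same mass,
\begin{equation}\label{regular}
\rho\not\preceq\rho'\quad\Longrightarrow\quad\{X>X'\}\text{ is regular}.
\end{equation}

\paragraph{The number of phases.-}
We prove (a). Any two phases are comparable. Otherwise, $\{X>X'\}$ and $\{X'>X\}$ would be disjoint regular sets.

Now add one to every field in the model with source $-\kappa$. Its potential becomes
\[
\kappa(E-1)^2+\big(2m(-1)^x+\kappa\big)(E-1)=\kappa E^2+\big(2m(-1)^x-\kappa\big)E+\text{const}.
\]
This is the potential with source $+\kappa$, on a range shifted up by one. Lemma 2(ii) and (\ref{sandwich}) give, for any phases $\rho,\rho'$,
\begin{equation}\label{unit}
\rho\preceq\nu_\kappa\preceq\nu_{-\kappa}+1\preceq\rho'+1 .
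\end{equation}
Suppose there are three distinct phases $\rho_1\prec\rho_2\prec\rho_3$. By (\ref{unit}), we can sample $X_1,X_3$ with $X_3\le X_1+1$. Sample $X_2$ independently of this pair. By (\ref{regular}), both $\{X_3>X_2\}$ and $\{X_2>X_1\}$ are regular. At a common point we would have $X_3\ge X_1+2$, so they are disjoint. This contradicts Lemma 4(ii).

Hence there is either one $C$-invariant phase, or a pair $\rho^-\prec\rho^+$ exchanged by $C$. In both cases all phases have the same mean of $E_0-E_1$, because $C$ maps this observable to $E_0-E_{-1}$. By Lemmas 1 and 5, the left and right derivatives of $e(\cdot,0)$ agree. A differentiable concave function is $C^1$, which proves (a).

We also obtain
\begin{equation}\label{two}
\cE(\mu)>0\quad\Longleftrightarrow\quad\text{there are two phases at }\mu .
\end{equation}
Indeed, a single phase has zero mean flux, so $\cE=0$ by Lemma 1. Two distinct ordered phases have different mean fluxes, so that of $\rho^+$ is positive. It is at most the flux of $\nu_\lambda$, which tends to $\cE$ as $\lambda\downarrow0$ by concavity. In particular, the number of phases does not depend on the chosen tori.

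\paragraph{The symmetric region.-}
We next prove the exclusion statement in (b). For both kinds of field, its hypothesis is equivalent to $-\kappa<m+m'<0$. Define $(RE)_x=c_x-E_x$, with $c_x=1$ for even $x$ and $c_x=0$ for odd $x$. This map preserves (\ref{adm}), reverses the order, and shifts the range up by $c_x$.

Let $V$ be the potential at $(m,\lambda)$, and let $V'$ be that of the image under $R$ of the model at $(m',\lambda)$. Then
\[
V_x(E)-V'_x(E)=2\big[\kappa c_x+(m+m')(-1)^x-\lambda\big]E+\text{const}.
\]
For small $\lambda>0$, the bracket is positive on both sublattices. Thus any phases $\rho$ at $m$ and $\sigma$ at $m'$ satisfy
\[
\rho\preceq\nu_\lambda^{(m)}\preceq R\nu_\lambda^{(m')}\preceq R\sigma .
\]

Suppose that there are two phases at both masses. We can sample $X\sim\rho^+$ and $Y\sim\sigma^+$ with $X_x+Y_x\le c_x$. Applying $C$ to an independent copy of this pair gives $X'\sim\rho^-$ and $Y'\sim\sigma^-$ with $X'_x+Y'_x\ge c_x-1$. Consequently
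\[
(X-X')+(Y-Y')\le1 .
\]
The regular sets $\{X>X'\}$ and $\{Y>Y'\}$ are then disjoint, which is impossible. By (\ref{two}), $\cE$ vanishes at one of the two masses.

Taking $\delta'=\delta$ gives the interval $-\kappa/2<\delta<0$. If $\delta<-5\epsilon/4$, choose $\delta'\ge5\epsilon/4$ in $(-\delta-\kappa,-\delta)$ and use the next paragraph.

\paragraph{The broken region.-}
At $\lambda=0$, the diagonal energy is a sum over sites of
\[
W(j)=\tfrac{\kappa}{4}j^2+\big(m+\tfrac\kappa4\big)|E_x-E_{x-1}|,\qquad j=h_{x-1}+h_x\in\Z .
\]
The parity of $j$ determines $|E_x-E_{x-1}|$. The function $W$ is even, and $W(0)-W(1)=\delta$.

The sets $\{h>0\}$ and $\{h<0\}$ are separated by disjoint simple contours. Their time-like segments occupy the sites with $j=0$, where the adjacent links have $h=\pm\frac14$. A link changes sign only through $\frac34\leftrightarrow-\frac14$ with both neighbors at $\frac14$, or through the negative of this move. A contour therefore reverses its time direction at each unit spatial step.

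Consider a closed contour with $n$ segments of total length $\ell$. Suppose that $h<0$ just inside; the other case is symmetric. We erase the contour by setting, at each time,
\[
\hat h_x=\begin{cases}-h_{x-1}&\text{if }x-1\text{ is inside},\\ 3/4&\text{if }x\text{ is inside and }x-1\text{ is not},\\ h_x&\text{otherwise}.\end{cases}
\]
Each interior interval of links has $h=-\frac14$ at its ends and $h=\frac14$ just beyond them. Hence $\hat h$ is admissible. The interior sites are shifted, with $j\to-j$, and the two contour sites are replaced by two sites with $j=1$. In either type of sign change on the contour, $\hat h$ does not jump. All other jumps are kept or shifted.

Given the contour, this map is injective. By (\ref{weight}), in any Gibbs state the expected density of closed contours, relative to their $n$ jump times, is at most $\epsilon^ne^{-\delta\ell}$.

We now sum over contours surrounding the origin. Such a contour is specified by a starting corner, its orientation, the lengths $\ell_1,\dots,\ell_{n-1}$ and a word. The word assigns the letter $\mathsf B$ to a segment after which the contour steps back to the site it came from, and $\mathsf F$ otherwise. The starting corner contributes a factor $O(n\ell)$. We absorb the factor $\ell$ by replacing $\delta$ with a slightly smaller $\delta_1$, and we put $z=\epsilon/\delta_1$.

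If segment $i$ has the letter $\mathsf B$, its two neighbors lie on the same site and run toward each other. Self-avoidance forces
\[
\ell_i>\ell_{i-1}+\ell_{i+1}.
\]
We keep this constraint for $2\le i\le n-2$; the other letters contribute a bounded factor. The constraint forbids adjacent letters $\mathsf B$. Substitute $\ell_i=\ell_{i-1}+\ell_{i+1}+u_i$ and integrate. Each $\mathsf B$ contributes $z$, and an $\mathsf F$ adjacent to $r$ letters $\mathsf B$ contributes $z/(1+r)$. Splitting the word into blocks $\mathsf B\mathsf F^k$ shows that the sum converges if $z<1$ and
\[
\frac{z^2}{3}+\sum_{k\ge2}\frac{z^{k+1}}4=\frac{z^2}{3}+\frac{z^3}{4(1-z)}<1 .
\]
At $z=4/5$, the left side equals $64/75$.

For $\delta\ge5\epsilon/4$, therefore, almost surely only finitely many contours surround the origin. So $\{h>0\}$ or $\{h<0\}$ has an unbounded cluster. If there were a single phase, tail triviality and $C$ invariance would make both sets regular, contrary to Lemma 4(ii). This completes the proof of (b).

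\paragraph{Closing of the gap.-}
Suppose that $\mu_n\to\mu_0$ and $\Delta(\mu_n)>\gamma>0$. To prove (c), we show that $\cE(\mu_0)=0$ and, for $S<\infty$, that $\cE$ vanishes near $\mu_0$.

\emph{Step 1: one phase at $\mu_0$.} Choose rings $L_n\to\infty$ with gap at least $\gamma$ at $\mu_n$. Let $G(p,q)$ be the ground-state covariance of $\tanh E$ at two Euclidean points. If they lie on the same link, the spectral theorem gives
\begin{equation}\label{decay}
|G(p,q)|\le Ae^{-c|p-q|},
\end{equation}
with $A,c>0$ independent of $n$.

For $S<\infty$, the bound holds for all $p,q$ by the clustering theorem \cite[Theorem 2]{NS}. That theorem treats a gapped ground state of a bounded local interaction. It bounds the connected correlation at spatial distance $d$ by $Ae^{-c'd}$ for imaginary times up to $2c'd/\gamma$, and the spectral bound covers later times. To apply it, extend $H$ to all link configurations by three-link terms that commute with the constraints. Its proof uses the gap only on the vectors obtained by applying the observables to the ground state, and these vectors are physical.

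Take $\beta_n$ large enough that the resulting limit state $\nu$ at $(\mu_0,0)$ inherits (\ref{decay}). This state is $C$-invariant. If there were two phases, it would equal $\frac12(\rho^++\rho^-)$, whose covariance does not decay in time. So $\nu$ is the only phase and $\cE(\mu_0)=0$.

From now on, $S<\infty$. By Lemma 2, each of the events $E\equiv S$ and $E\equiv-S$ on a given cell has probability at least some $p_0>0$. This holds in every Gibbs state and on large tori, for couplings in a bounded set: compare with the opposite constant boundary condition on a fixed box.

\emph{Step 2: crossings are rare under $\nu\otimes\nu$.} For two copies on the same torus, the signs of the clusters of $\{E\ne E'\}$ are independent and unbiased, given the unordered pair of fields. With $D=\tanh E-\tanh E'$, the torus covariance is therefore
\[
\tfrac12\big\langle D(p)D(q)\,\mathbf 1[p,q\text{ lie in the same cluster}]\big\rangle .
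\]
Since $|D|$ is bounded below on these clusters, (\ref{decay}) gives exponential decay of connection probabilities under $\nu\otimes\nu$. The same holds for connections between cells. Indeed, by positive association we may require $(E,E')\equiv(S,-S)$ on both cells at a cost $p_0^4$.

Let $\cC_n$ be the event that $\{E>E'\}$ connects $\Lambda_n$ to the complement of $\Lambda_{2n}$. Then
\begin{equation}\label{cross}
(\nu\otimes\nu)(\cC_n)\le A'n^4e^{-cn}.
\end{equation}

\emph{Step 3: crossings are rare under extreme boundary conditions.} Let $Q^\pm$ be the laws in $\Lambda=\Lambda_{4n}$ with $E\equiv\pm S$ outside, and put $a_n=(Q^+\otimes Q^-)(\cC_n)$. We claim that $a_n\to0$ at $\mu_0$.

On a torus of size $O(n)$, the event $E\equiv S$ on one row and one column of cells has probability at least $p_0^{O(n)}$. So the box with boundary value $S$ also has limiting free energy $e(\mu_0,\lambda)$. This function is differentiable at $\lambda=0$, and concavity gives
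\begin{equation}\label{mean}
\int_\Lambda\big(\langle E\rangle_{Q^+}-\langle E\rangle_\nu\big)=o(n^2).
\end{equation}

Sample $(E,E')$ from $Q^+\otimes\nu$. Let $K$ be the union of the clusters of $\{E\neq E'\}$ that are not contained in $\Lambda$. On $K$ we have $E\ge E'+1$. Exchanging all other clusters turns $E$ into a field $\tilde E\sim Q^+$ that agrees with the original $E'$ off $K$. By (\ref{mean}), $K\cap\Lambda$ has mean length $o(n^2)$. By positive association, a cell that meets $K$ is contained in $K$ with conditional probability at least $p_0^2$. Hence $\tilde E$ and $E'$ differ on $o(n^2)$ cells of $\Lambda$ on average.

Repeat this independently for $Q^-$. We obtain a coupling of pairs $\mathbf X\sim Q^+\otimes Q^-$ and $\mathbf Y\sim\nu\otimes\nu$ that differ on $o(n^2)$ cells of $\Lambda$ on average. The frames of the boxes $\Lambda_r$ are disjoint. We can therefore choose $r\in(2n,3n)$ and $k=o(n)$ such that, with probability $1-o(1)$, the pairs differ on at most $k$ cells of the frame of $\Lambda_r$.

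Order pairs by $(E,-E')$. The conditional probability $F$ of $\cC_n$, given the exterior of $\Lambda_r$, is the same increasing function of the frame for both laws. For a set $J$ of at most $k$ frame cells, let $I_J$ be the event that the pair equals $(S,-S)$ on $J$. By positive association, $(\nu\otimes\nu)(I_J)\ge p_0^{2k}$, and there is a sample $\mathbf Y^J\ge\mathbf Y$ of $\nu\otimes\nu$ conditioned on $I_J$.

When the differing frame cells are exactly $J$, we have $\mathbf X\le\mathbf Y^J$ on the frame. There are $e^{o(n)}$ choices of $J$, so
\[
a_n=\langle F(\mathbf X)\rangle\le o(1)+\sum_J\langle F(\mathbf Y^J)\rangle\le o(1)+e^{o(n)}p_0^{-2k}\,(\nu\otimes\nu)(\cC_n).
\]
This tends to zero by (\ref{cross}).

\emph{Step 4: nearby masses.} Fix a large even $n$. Since $a_n$ is continuous in $\mu$, it stays small near $\mu_0$. Take any two phases at such a mass. By Lemma 2, a translate of $\cC_n$ by a vector of $n\Z^2$ has conditional probability at most $a_n$, given the exterior of the corresponding translate of $\Lambda_{4n}$.

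An unbounded cluster of $\{E>E'\}$ yields an infinite self-avoiding path in $n\Z^2$, with diagonal steps allowed, along which all these translates occur. Among $s$ vertices of the path, at least $\alpha s$ have mutually disjoint boxes, where $\alpha>0$ is absolute. A path of length $s$ from a given vertex thus has probability at most $8^sa_n^{\alpha s}$, which tends to zero when $a_n$ is small. By Lemma 3, each of the two phases dominates the other. Hence $\cE=0$ near $\mu_0$, and (c) follows. \hfill$\square$

\paragraph{Consequences for simulations.-}
The condensate $\partial_\mu e$ is the staggered fermion density, which quantum simulators measure directly. Part (a) says that it has no jump in the thermodynamic limit, at any lattice spacing and any cutoff $S$. For finite $S$, part (c) excludes the other signature of a level crossing, a gap that stays open up to the transition. For $S=\infty$, it shows that at each transition either $\cE=0$ or the gap tends to zero.

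Part (b) gives a rigorous counterpart to the correspondence between half-integer links and integer links with $b=\frac12$ that was observed in Ref.~\cite{Rico}: the same bounds hold under $\mu\to-\mu$. When $g^2>5\epsilon$, the two symmetric intervals cover all $\delta<0$. Every symmetry-breaking transition of the spin-$1$ model then satisfies $-5\epsilon/4\le\mu_c\le0$. The constant and $\sqrt\epsilon$ terms in the critical line fitted in Ref.~\cite{Rico} therefore cannot persist as $\epsilon\to0$.

\paragraph{Conclusions.-}
At all couplings, the lattice Schwinger model and its sharp truncations have a $C$-breaking transition and no first-order transition in the mass. For finite links, the gap closes continuously at the transition. We have not derived the Ising exponents, the uniqueness of the critical mass, or the continuity of $\cE$ itself. The comparison in Lemma 2(ii) needs field-independent hopping amplitudes, so links built from $SU(2)$ matrices with $S\ge\frac32$ are not covered.

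\section{Appendix}

\subsection{Thermodynamic limit.-}

\emph{Proof of Lemma 1.} Give the periodic trajectories of a single even or odd link their weights (\ref{weight}), which have finite total mass. The indicator of (\ref{adm}) defines a Hilbert--Schmidt operator $T$ between the two $L^2$ spaces. Up to the additive constant in $H$,
\[
Z=\mathrm{Tr}\,e^{-\beta H}=\mathrm{Tr}\,(TT^*)^{L/2}.
\]
Schatten norms decrease with their index, so $f=-(L\beta)^{-1}\log Z$ is nondecreasing in both $L$ and $\beta$. For $\beta\ge1$, it is bounded locally uniformly in the couplings: keep one constant trajectory for one bound, and drop the constraints for the other. Hence $f\to e$.

Each $f$ is concave in $(\kappa,m,\lambda)$. Concavity in $\kappa$ bounds $\langle E^2\rangle$ uniformly. The mean number of jumps per cell is minus the mean hopping energy per link, and so is at most $2\epsilon$.

Take a reference measure that is independent between cells. In each cell, it has initial law proportional to $e^{-|E|}$, and upward and downward jumps at unit rate. The bounds above show that the torus measure has relative entropy $O(L\beta)$. Relative entropy with respect to a product measure is superadditive. By translation invariance, it is therefore bounded on each fixed box.

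The local densities are thus uniformly integrable, and they converge weakly in $L^1$ along a subsequence. This gives convergence on local events, also for products of two measures. The Gibbs equations are local and pass to the limit, as do the symmetries and the moment bounds.

Finally, derivatives of $f$ converge wherever $e$ is differentiable in the direction considered. Approaching a given point slowly enough through such points yields either one-sided derivative. The means of $E$ converge because the second moments are bounded. \hfill$\square$

\subsection{Monotonicity.-}

\emph{Proof of Lemma 2.} Discretize time with step $\tau\le1/\epsilon$. The weight becomes a product of one-variable factors and factors $k(u-v)$. For spatial neighbors, $k$ is the indicator of $\{0,1\}$. For temporal neighbors, it takes the values $\epsilon\tau,1,\epsilon\tau$ on $-1,0,1$ and vanishes elsewhere. Both sequences are log-concave, so
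\[
k(u-v)\,k(u'-v')\le k(u\wedge u'-v\wedge v')\,k(u\vee u'-v\vee v').
\]
Include the ranges and the boundary values in the one-variable factors $w,w'$. In each comparison in the lemma, these satisfy $w(u)w'(u')\le w(u\wedge u')w'(u\vee u')$.

The FKG and Holley inequalities, in the form that allows zero weights \cite{FKG}, give association and domination. For $S=\infty$, truncate first and then remove the cutoff. As $\tau\to0$, the discrete sums converge to the integrals (\ref{weight}). The inequalities therefore hold for finitely many field values, and hence for all increasing events.

An extremal Gibbs state is the limit of $Q^\xi_{\Lambda_n}$ for almost every $\xi$, by backward martingale convergence. It is thus positively associated. \hfill$\square$

\subsection{Exchange of clusters.-}

\emph{Proof of Lemma 3.} The two fields agree at every point adjacent to a cluster. Exchanging them on the cluster therefore preserves (\ref{adm}) and the combined set of jump times. If $E>E'$ on the cluster $K$, the exchange multiplies the joint weight by
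\begin{equation}\label{ratio}
\exp\int_K\big[(V-V')(E)-(V-V')(E')\big].
\end{equation}
This factor equals one if $V=V'$, and is at least one if $V-V'$ is nondecreasing.

Condition on the unordered pair of fields and on the signs of all clusters not contained in $\Lambda_n$. The remaining signs are independent. On each remaining cluster, $E$ is the upper field with probability at most $\frac12$, and $E'$ is the upper field with probability at least $\frac12$.

Let $\phi$ be bounded, increasing and supported in a box $B$. If every cluster of $\{E>E'\}$ meeting $B$ is contained in $\Lambda_n$, the conditional mean of $\phi(E)$ is at most that of $\phi(E')$. By hypothesis, this event has probability tending to one as $n\to\infty$. Hence $\rho(\phi)\le\rho'(\phi)$. \hfill$\square$

\subsection{Planar percolation.-}

\emph{Proof of Lemma 4(i).} We first need a local modification. Fix a box $B$ and a typical trajectory $\xi$. Let $\varphi$ be a profile obeying (\ref{adm}) that equals the smallest positive field value on the links of $B$, and that falls by one every two links outside. Stationarity and the moment bounds give $\xi_x(t)=o(|x|)$ uniformly on bounded time intervals. Thus $\varphi\le\xi$ far away during a slightly enlarged time span of $B$.

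Just before and just after the time span of $B$, lower the top of $\varphi$ one link at a time until it lies below $\xi$. Then $\xi\vee\varphi$ is admissible, is positive on $B$, and differs from $\xi$ only in a bounded region. Moving its upward jumps slightly earlier and its downward jumps slightly later gives a set of positive weight. For large $\Lambda$, therefore, $Q_\Lambda^\xi$ gives positive probability to the event that $E\ge\xi$ everywhere and $E>0$ on $B$. The analogous downward modification is also possible. Each set in the lemma can thus be enlarged locally so as to contain $B$.

We now follow Burton and Keane. The number of unbounded clusters is translation invariant, and so agrees almost surely with a tail-measurable variable. It cannot be finite and larger than one, because the modification would reduce it.

If it is infinite with positive probability, the modification joins at least three unbounded clusters. With positive probability, some fixed box then contains a connected subset whose removal splits its cluster into at least three unbounded parts. Among disjoint translates of this box in $\Lambda_n$, the mean number with this property is of order $n^2$. Contract each such subset to a point and take a spanning forest. Counting leaves bounds the number of these subsets by the number of pieces of the random set on the boundary of $\Lambda_n$. That number has mean $O(n)$, since jumps have finite intensity. This is a contradiction. \hfill$\square$

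\emph{Proof of Lemma 4(ii).} This is Zhang's argument, using two reflections only. Divide the boundary of $[-n,n]^2$ into four arcs, one in each quadrant. If the unbounded cluster of a regular set meets the square, then some arc is the start of a ray to infinity that lies in the set and stays outside the square. These four events are increasing and equally likely. By positive association, each fails with probability at most
\[
\Pr[\text{the unbounded cluster misses the square}]^{1/4},
\]
which tends to zero.

Suppose that two regular sets are disjoint. With positive probability, the first has rays from quadrants $1$ and $3$, and the second has rays from quadrants $2$ and $4$. By uniqueness, each pair of rays is joined by a finite path in its own set. Take a larger square containing both joining paths. It contains two disjoint curves whose endpoints alternate on its boundary, which is impossible. \hfill$\square$

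\subsection{Decomposition into phases.-}

\emph{Proof of Lemma 5.} Let $\nu$ be a limit state at $(\mu,0)$. We first show that its extremal components are totally ordered, adapting Sheffield's argument \cite{Sheffield}.

Fix points $p,q$ with rational times, and take two independent copies on a torus. Consider the event that $E>E'$ at $p$, that $E<E'$ at $q$, and that both clusters leave $\Lambda_r$. Exchanging the cluster of $q$ preserves the weight. It maps this event injectively into the event that $p$ and $q$ are both connected in $\{E>E'\}$ to the outside of $\Lambda_r$, but not to each other within $\Lambda_r$.

Both events are local, so the inequality between their probabilities passes to $\nu\otimes\nu$. The second probability tends to zero as $r\to\infty$, by Lemma 4(i). Hence $\{E>E'\}$ and $\{E<E'\}$ almost surely do not both have unbounded clusters. By tail triviality and Lemma 3, almost every pair of extremal components is comparable.

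Next, let $\Theta$ be one of the translations or reflections preserving $\nu$, and let $\phi$ be bounded and increasing. For a random component $\rho$, the variables $u=\rho(\phi)$ and $v=\rho(\phi\circ\Theta)$ have the same law. So for every $s$, the events $\{u\le s<v\}$ and $\{v\le s<u\}$ have equal probability. Components from these two events would be incomparable, so both probabilities vanish. Thus $u=v$ almost surely. Countably many choices of $\phi$ and $\Theta$, together with right-continuity, show that almost every component is invariant.

It remains to prove (\ref{sandwich}). Compare the torus measures at $(\mu_n,\lambda_n)$ and $(\mu,\lambda)$, where $\lambda>0$. For large $n$, the difference of their potentials has slope at least $\lambda/2$. By (\ref{ratio}), the cluster of a given point in $\{E>E'\}$ has total length larger than $s$ with probability at most $e^{-\lambda s/2}$. All clusters thus have finite length under $\nu\otimes\nu_\lambda$.

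An unbounded cluster would be unique by Lemma 4(i). It would then be a stationary random set of positive length, and so would have infinite length. Hence there is none, and Lemma 3 gives $\rho\preceq\nu_\lambda$ for almost every component $\rho$. The bound $\nu_{-\lambda}\preceq\rho$ follows in the same way. \hfill$\square$

\end{document}
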